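\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\i}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Stable Phase Retrieval without Loss of Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gabor phase retrieval asks for a signal $f$, up to a constant phase, given the modulus of its Gabor transform $V_\varphi f$. The problem is known to be Lipschitz stable at signals with a well connected spectrogram, provided that the error in the data is measured in a Sobolev norm.

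We determine what remains true if the error is measured in $L^p$, where $1\le p<\infty$. In every dimension, a Poincar\'e inequality for the weight $|V_\varphi f|^p$ implies that a data error $\varepsilon$ causes a reconstruction error $O(\varepsilon(\log\log 1/\varepsilon)^{1/p})$. This modulus is optimal: it is attained at a signal with positive Cheeger constant.

Conversely, Lipschitz stability implies the Poincar\'e inequality, and the two properties are equivalent whenever the zeros of the spectrogram have bounded density.
\end{abstract}

\section{Introduction}
\subsection{Problem Formulation}
Let $\varphi(t)=e^{-\pi|t|^2}$. The Gabor transform of $f\in L^2(\R^n)$ is
$$
V_\varphi f(x,y):=\int_{\R^n}f(t)\varphi(t-x)e^{-2\pi\i t\cdot y}dt .
$$
Its modulus, the spectrogram, determines $f$ up to a factor $e^{\i\alpha}$. Since $V_\varphi$ is a multiple of an isometry, the natural measure of the stability of this reconstruction at $f$ is the least constant $L(f)\le\infty$ such that
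\begin{equation}\label{eq:L}
\inf_{\alpha\in\R}\|g-e^{\i\alpha}f\|_{L^2(\R^n)}\le L(f)\,\big\||V_\varphi g|-|V_\varphi f|\big\|_{L^2(\R^{2n})}\quad\mbox{for all }g\in L^2(\R^n).
\end{equation}
We study how $L(f)$ is related to the geometry of the spectrogram.

\subsection{(In-)stability and Connectivity}
Alaifari, Daubechies, Grohs and Yin \cite[Theorem 3.1]{ADGY} proved stability for \emph{atoll functions}. These are holomorphic up to normalization, and their modulus lies between $\delta$ and $\Delta$ on a planar domain $D_+$, which may have holes. Their estimate has the form
\begin{equation}\label{eq:ADGY}
\inf_\alpha\|F_1-e^{\i\alpha}F_2\|_{L^p(D)}\le C\frac{\Delta^2}{\delta^2}\big\||F_1|-|F_2|\big\|_{W^{1,p}(D_+)},
\end{equation}
where $D$ is $D_+$ with the holes filled in. For the Gabor transform, Grohs and Rathmair \cite{GR1,GR2} replaced the atoll condition by positivity of the Cheeger constant of the spectrogram. They treat exponents $p<2$ and measure the data in a weighted first order Sobolev norm. In \cite{GR3} they obtained estimates of H\"older type in weaker norms. Alaifari, Pineau, Taylor and Wellershoff \cite{APTW} found a dense set of signals that are unstable even in Sobolev norms, and a dense set that is stable in $W^{1,2}$. They also removed the derivative for the problem on a bounded domain. F\"uhr and Getter \cite{FG} bounded stability constants from below by means of a Cheeger constant adapted to the reproducing kernel.

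The first signals with $L(f)<\infty$ were found only recently, by Bertolini, de Dios Pont, Pineau, Ramos and Taylor \cite{BDPRT}. They are the finite linear combinations of Hermite functions; Hermite windows are covered there as well. That paper names the question of when \eqref{eq:L} holds as an open problem.

\subsection{Stability for Connected Spectrograms}
We measure connectivity by the Poincar\'e constant $P(f)$ of the measure $|V_\varphi f|^2dx\,dy$, see \eqref{eq:P}. It is finite whenever the Cheeger constant of this measure is positive. The results above suggest that $L(f)<\infty$ if and only if $P(f)<\infty$. We show that one implication is true, and that the other fails by exactly a double logarithm. For $p=2$ our results read as follows.

\begin{theorem}\label{thm:intro}
Let $\gamma>0$ and $\|f\|_{L^2(\R^n)}=1$. For $g\in L^2(\R^n)$ put $\varepsilon:=\||V_\varphi g|-|V_\varphi f|\|_{L^2}$.
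\begin{enumerate}
\item If $P(f)<\infty$, then for all $g$ with $\varepsilon>0$
$$
\inf_\alpha\|g-e^{\i\alpha}f\|_{L^2}\le C_{n,\gamma}(1+P(f))^{1+\gamma}\,\varepsilon\sqrt{\log\log(e^e+1/\varepsilon)}.
$$
\item There is $f\in L^2(\R)$ with positive Cheeger constant at which this dependence on $\varepsilon$ is attained along a sequence $g_k\to f$. In particular $P(f)<\infty$ and $L(f)=\infty$.
\item We always have $L(f)\ge c_n(1+P(f))$. If the zeros of $V_\varphi f$ have bounded density, then $L(f)<\infty$ if and only if $P(f)<\infty$.
\end{enumerate}
\end{theorem}

This is contained in Theorems \ref{thm:main}, \ref{thm:lip} and \ref{thm:sharp}, which hold for all $1\le p<\infty$. We also prove a Lipschitz estimate in the unweighted norm of $W^{1,p}$ for all $p$ and $n$. We remove the derivative and one factor $\Delta/\delta$ from \eqref{eq:ADGY}, and we extend the Gaussian window case of \cite{BDPRT} to all $p$ and to time-frequency shifted Hermite functions. We do not treat other windows, and the dependence on $P(f)$ is determined only up to the factor $(1+P(f))^\gamma$.

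\subsection{Proof Strategy}
Let $F,G$ be the entire functions associated with $f,g$, and let $H=G-F$.
\begin{itemize}
\item We have no control over the local behavior of $F$. However, most of the mass of the \emph{difference} $H$ lies in small balls on which $H$ is doubling. Such a splitting into good and bad balls is familiar from Logvinenko--Sereda theorems \cite{Kov}.
\item On a good ball, $|G|\approx|F|$ means that the argument of $Q=(G+F)/(G-F)$ is mostly close to $\pm\pi/2$. If $|Q|\le e^N$, then either $Q$ is almost constant, or the exceptional set has measure at least $c/\log N$. This is a variant of the area estimate of Nazarov, Polterovich and Sodin \cite{NPS}, see also \cite{NS}. With $N\approx\log(1/\varepsilon)$ it produces the double logarithm.
\item Thus $H$ is locally close to a multiple of $F$. We glue these multiples with the Poincar\'e inequality. For related gluing arguments see \cite{GR3}.
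\item For optimality we attach a sequence of small bumps to a Gaussian, like the ripples of \cite{APTW}. We then connect each bump to the rest by a thin channel in which $F$ grows doubly exponentially, as in the extremal example of \cite{NPS}. The channel makes the spectrogram connected, but it is almost invisible in $L^p$.
\end{itemize}

\subsection{Outline}
Section \ref{sec:prep} collects the tools. Section \ref{sec:main} states the main theorem and discusses consequences and examples. The main theorem is proved in Section \ref{sec:proof}, and its optimality in Section \ref{sec:sharp}.

\section{Preparatory Results}\label{sec:prep}
Throughout, $1\le p<\infty$. We write $B_r(z)$ for the open ball in $\C^n$ and $B_r:=B_r(0)$. The constants $c,C>0$ may change from line to line. They depend only on $n$, $p$ and the parameters indicated.

\subsection{Fock Spaces}
Put $\omega(z):=e^{-\pi|z|^2/2}$, $\|F\|_E:=\|F\omega\|_{L^p(E)}$ and $\|F\|:=\|F\|_{\C^n}$. The space $\F^p$ consists of the entire functions with $\|F\|<\infty$. The formula
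$$
V_\varphi f(x,-y)=e^{\pi\i x\cdot y}F(z)\omega(z),\qquad z=x+\i y,
$$
defines a linear bijection $f\mapsto F$ from the modulation space $M^p(\R^n)$ onto $\F^p$. For $p=2$ we have $M^2=L^2$ and $\|F\|=2^{-n/4}\|f\|_{L^2}$, see \cite{Gro}. From now on we work with $F$.

The shifts $W_\zeta F(z):=F(z+\zeta)e^{-\pi z\cdot\bar\zeta-\pi|\zeta|^2/2}$ preserve holomorphy and translate the function $|F|\omega$. Hence the mean value inequality gives, for holomorphic $F$,
\begin{equation}\label{eq:mean}
\sup_{B_1(z)}|F|\omega\le C\|F\|_{B_2(z)}.
\end{equation}
In any $L^p$-norm and for any $c\in\C$ we have $\big||c|-1\big|\,\|F\|\le\|G-cF\|+\||G|-|F|\|$. Consequently, in any $L^p$-norm,
\begin{equation}\label{eq:unimod}
\min_\alpha\|G-e^{\i\alpha}F\|\le2\inf_{c\in\C}\|G-cF\|+\||G|-|F|\|.
\end{equation}

\subsection{Weighted Poincar\'e Inequalities}
For $F\in\F^p\setminus\{0\}$ and a nonempty open set $\Omega\subset\C^n$, let $P(F,\Omega)\le\infty$ be the least constant such that
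\begin{equation}\label{eq:P}
\inf_{c}\|(v-c)F\|_\Omega\le P(F,\Omega)\,\|F\nabla v\|_\Omega
\end{equation}
for all bounded smooth $v:\C^n\to\R$. Put $P(F):=P(F,\C^n)$. By truncation, \eqref{eq:P} holds with twice the constant for all smooth complex $v$ with $\|vF\|_\Omega<\infty$.

The Cheeger constant of a weight $\mu$ is the infimum of $\int_{\partial S}\mu/\min\{\int_S\mu,\int_{S^c}\mu\}$ over smooth sets $S$. It is classical that it is positive if and only if $\mu$ satisfies the $L^1$-Poincar\'e inequality. Its reciprocal for $\mu=(|F|\omega)^p$ bounds $P(F)$ up to a constant factor, cf.\ \cite{GR1}.

We need the following standard estimate of H\"ormander type.

\begin{lemma}\label{lem:dbar}
If $F\in\F^p$ and $v$ is bounded and smooth with $\|F\nabla v\|<\infty$, then there is $H\in\F^p$ with $\|H-vF\|\le C\|F\nabla v\|$.
\end{lemma}
\begin{proof}
Let $H(z):=\int v(\zeta)F(\zeta)e^{\pi z\cdot\bar\zeta-\pi|\zeta|^2}d\zeta$ and
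$$
k(\zeta):=\frac{1}{|S^{2n-1}|\,|\zeta|^{2n}}\int_{|\xi|>|\zeta|}e^{-\pi|\xi|^2}d\xi .
$$
Since $k$ is radial, $2\sum_j\bar\partial_j(\bar\zeta_jk)=\operatorname{div}(\zeta k)=\delta_0-e^{-\pi|\zeta|^2}$. Integration by parts gives $|(vF-H)(0)|\le C\int|\zeta|k\,|F\nabla v|$. The map $vF\mapsto H$ commutes with the shifts $W_\zeta$. Therefore $|vF-H|\omega$ is at most $C$ times the convolution of $|F\nabla v|\omega$ with $|\zeta|k/\omega\in L^1$.
\end{proof}

\subsection{Holomorphic Functions with Almost Imaginary Values}
For $w\in\C$ define
$$
\sigma(w):=\frac{|w+1|-|w-1|}2=\frac{2\re w}{|w+1|+|w-1|}.
$$
This function enters through the identity
\begin{equation}\label{eq:sigma}
|F+H|-|F|=|H|\,\sigma(1+2F/H).
\end{equation}
We have $|\sigma|\le1$ and $|\re w|\le(1+|w|^2)^{1/2}|\sigma(w)|$. Moreover $|\sigma(w/\lambda)|\le|\sigma(w)|$ for $\lambda\ge1$, because $|w+\lambda|+|w-\lambda|$ is even and convex in $\lambda\in\R$.

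The first lemma says that $\sigma(Q)$ cannot be small if $Q$ grows fast and regularly.

\begin{lemma}\label{lem:ball}
There is $L_0=L_0(n)\ge1$ with the following property. Let $Q$ be holomorphic on $B_1$, let $\lambda,K\ge1$ and $L\ge L_0$, and suppose that
$$
\sup_{B_{1/4}}|Q|\le\lambda,\qquad\sup_{B_{1/2}}|Q|\ge e^L\lambda,\qquad\sup_{B_1}|Q|\le e^{KL}\lambda.
$$
Then $\|\sigma(Q)\|_{L^p(B_1)}\ge c(K)$.
\end{lemma}
\begin{proof}
We may assume $\lambda=1$ and, since $|\sigma|\le1$, also $p=2$. The function $U:=\log(1+|Q|^2)$ is subharmonic and $0\le U\le3KL$. Put $g:=|\partial Q|(1+|Q|^2)^{-1/2}$. Then
$$
\tfrac14\Delta(U+U^2/2)=\frac{(1+U+|Q|^2)|\partial Q|^2}{(1+|Q|^2)^2}\ge g^2 .
$$
Testing against a cutoff gives $\|g\|_{L^2(B_{3/4})}\le CKL$.

The function $\beta(w):=w^2|w|^{-4}\big(|w|^2-\log(1+|w|^2)\big)$ is smooth on $\C$. It satisfies $|\beta|\le1$ and $\partial\beta=w/(1+|w|^2)$. Hence
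\begin{equation}\label{eq:osc}
\big|\partial\big(U+\beta(Q)\big)\big|=\frac{|\bar Q+Q|\,|\partial Q|}{1+|Q|^2}\le2|\sigma(Q)|\,g .
\end{equation}
Pick $z_1\in\overline{B_{1/2}}$ with $|Q(z_1)|\ge e^L$. Let $\phi\ge0$ be a fixed smooth radial function with integral $1$ and support in $B_{1/4}$, and put $\psi:=\int_0^1\phi(\cdot-tz_1)dt$. Subharmonicity, \eqref{eq:osc} and an integration by parts in the term containing $\beta(Q)$ yield
$$
2L-\log2\le\int U\big(\phi(\cdot-z_1)-\phi\big)=2\re\int\psi\;z_1\cdot\partial U\le CKL\|\sigma(Q)\|_{L^2(B_1)}+C .
$$
The claim follows if $L_0$ is large.
\end{proof}

The next lemma is the key to our results. Its dyadic argument is modeled on \cite[Section 2]{NPS}.

\begin{lemma}\label{lem:key}
Let $Q$ be holomorphic near $\overline{B_1}$, and put $\theta:=\min\{1,|\partial Q(0)|/(1+|Q(0)|)\}$.
\begin{enumerate}
\item[(a)] If $|Q|\le e^N$ on $B_1$, where $N\ge e$, then $\theta\le C(\log N)^{1/p}\|\sigma(Q)\|_{L^p(B_1)}$.
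\item[(b)] Without any growth condition, $\theta\le C\|\sigma(Q)\|_{W^{1,1}(B_1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to treat $n=1$, with the norms taken over the annulus $A=\{e^{-1}<|z|<1\}$. Indeed, we may then apply the result to $\zeta\mapsto Q(\zeta\xi)$ and integrate over unit vectors $\xi$ (the $p$-th powers in case (a)). Here we use that $|\xi\cdot\partial Q(0)|\ge|\partial Q(0)|/2$ on a fixed proportion of the sphere.

(a) Put $\mu:=\|\sigma(Q)\|_{L^p(A)}$ and $S(t):=\log^+\max_{|z|\le e^t}|Q|$ for $t\le0$. By the three circles theorem $S$ is convex, and $0\le S\le N$. Its right derivative $S'$ is therefore nondecreasing and at most $4N$ on $t\le-1/4$. Fix an integer $j_0$ with $2^{j_0}\ge128L_0$.

Suppose first that $S'(-1/2)\le2^{j_0}$, and let $\lambda:=e^{S(-3/4)}\ge1$. On $|z|\le e^{-1/2}$ we have $|Q/\lambda|\le C$, and thus $|\re Q|\le C\lambda|\sigma(Q)|$. The Schwarz formula, averaged over the radii between $e^{-5/8}$ and $e^{-1/2}$, gives $|Q'|\le C\lambda\mu$ on $|z|\le e^{-3/4}$. If $C\mu\ge1/2$ there is nothing to prove. Otherwise $\lambda\le1+|Q(0)|+\lambda/2$, and $\theta\le2C\mu$ follows.

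Suppose now that $S'(-1/2)>2^{j_0}$. Split $[-1/2,-1/4]$ into the intervals $I_j$ on which $2^j\le S'<2^{j+1}$, where $j_0\le j\le\log_2(4N)$. Let $l_j$ be their lengths. The intervals with $l_j<8L_02^{-j}$ have total length at most $1/8$. Consider any other interval, with endpoints $t$ and $t+l_j$. Choose $\zeta_1$ with $\re\zeta_1=t+3l_j/4$ and $\log|Q(e^{\zeta_1})|=S(t+3l_j/4)$. Lemma \ref{lem:ball} applies to
$$
z\mapsto Q\big(\exp(\zeta_1-l_j/4+l_jz/2)\big),\qquad\mbox{with }\lambda=e^{S(t+5l_j/8)},\quad L=2^jl_j/8,\quad K=6 .
$$
Hence the integral of $|\sigma(Q)|^p$ over $\{\log|z|\in I_j\}$ is at least $cl_j^2$. These annuli are disjoint and the corresponding $l_j$ add up to at least $1/8$. By the Cauchy--Schwarz inequality $\mu^p\ge c/\log N$, which suffices because $\theta\le1$.

(b) Put $\mu:=\|\sigma(Q)\|_{W^{1,1}(A)}$. On some circle $|z|=\rho$ in $A$ we have $|\sigma(Q)|\le C\mu$, and we may assume $C\mu<1/2$. The set $\{|\sigma|\ge1/2\}$ has two components, both unbounded. By the argument principle, $Q$ omits it on $B_\rho$. As this set contains the rays $\pm[1,\infty)$, the function $\Theta:=\arcsin Q$ is holomorphic on $\overline{B_\rho}$, with $|\re\Theta|<\pi/2$. From $\sigma(\sin\Theta)=\sin(\re\Theta)$ we get $|\re\Theta|\le C\mu$ on the circle, and so $|\Theta'(0)|\le C\mu$. Finally $|Q'|=|1-Q^2|^{1/2}|\Theta'|$.
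\end{proof}

\subsection{Zero Sets of Bounded Density}
For $F\in\F^p\setminus\{0\}$ consider the positive measure $\nu:=\Delta\log|F|$ and define
$$
\Lambda(F):=\frac1{2\pi}\sup_z\nu(B_1(z)).
$$
For $n=1$ this is the largest number of zeros in a unit disc. In general it measures the local area of the zero set, with multiplicity. We say that the zeros have \emph{bounded density} if $\Lambda(F)<\infty$.

\begin{lemma}\label{lem:zeros}
If $\Lambda:=\Lambda(F)<\infty$, then for every $z_0$ there is a harmonic polynomial $q$ of degree at most $2$ with $\|\log|F|-q\|_{L^1(B_1(z_0))}\le C\Lambda$.
\end{lemma}
\begin{proof}
After a shift, $z_0=0$. Let $\Gamma$ be the fundamental solution of $\Delta$ on $\R^{2n}$. Let $T(\cdot,\zeta)$ be the second order Taylor polynomial of $\Gamma(\cdot-\zeta)$ at $0$, which is harmonic. Put
$$
\Phi(z):=\int_{|\zeta|\le2}\Gamma(z-\zeta)d\nu(\zeta)+\int_{|\zeta|>2}\big(\Gamma(z-\zeta)-T(z,\zeta)\big)d\nu(\zeta).
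$$
For $|\zeta|\ge2|z|$ the second integrand is $O(|z|^3|\zeta|^{-2n-1})$, and $\nu(B_R)\le C\Lambda R^{2n}$ for $R\ge1$. It follows that $\|\Phi\|_{L^1(B_1)}\le C\Lambda$. Splitting the integral at $|\zeta|=2R$ shows that the mean of $|\Phi|$ over $B_R$ is $O(R^2\log R)$. The function $q:=\log|F|-\Phi$ is harmonic. By \eqref{eq:mean}, the mean of its positive part over $B_R$ is $O(R^2\log R)$ too. By Liouville's theorem, $q$ is a polynomial of degree at most $2$.
\end{proof}

\section{Stability of Phase Reconstruction in $L^p$}\label{sec:main}
We state the main result for an arbitrary region $\Omega$ of the time-frequency space. We write $\Omega^*:=\{z:\dist(z,\Omega)<3\}$.

\begin{theorem}\label{thm:main}
Let $n\ge1$, $1\le p<\infty$ and $\gamma>0$. Let $F,G\in\F^p$ with $F\ne0$, and let $\Omega\subset\C^n$ be open and nonempty with $P:=P(F,\Omega)<\infty$. Put $u:=(|G|-|F|)\omega$ and suppose that $\varepsilon:=\|u\|_{L^p(\Omega^*)}>0$. Then
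$$
\min_{\alpha\in\R}\|G-e^{\i\alpha}F\|_\Omega\le C\,\mathcal E+\|F\|_{\Omega^*\setminus\Omega},
$$
where $C=C(n,p,\gamma)$ and $\mathcal E$ is any of the following three quantities:
\begin{enumerate}
\item[(a)] $(1+P)^{1+\gamma}\,\varepsilon\,\big(\log\log(e^e+\|F\|_{\Omega^*}/\varepsilon)\big)^{1/p}$,
\item[(b)] $(1+P)^{1+\gamma}\,\varepsilon+(1+P)\|\nabla u\|_{L^p(\Omega^*)}$,
\item[(c)] $(1+P)^{1+\gamma}\,\varepsilon\,\big(\log(2+\Lambda(F))\big)^{1/p}$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $\varepsilon=0$, then $G=e^{\i\alpha}F$ for some $\alpha$. For $\Omega=\C^n$ the term $\|F\|_{\Omega^*\setminus\Omega}$ vanishes. For a signal with several components one applies the theorem on a region around each of them. This gives stability up to one phase per component, as in \cite[Theorem 1.5]{ADGY}, with no lower bound on $|F|$ and no assumption on the concentration of $G$.
\end{remark}

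The proof is given in Section \ref{sec:proof}. We first discuss in what sense the result is optimal, and then two examples.

\subsection{Necessity and Optimality}
Let $L(F)$ be the least constant such that $\min_\alpha\|G-e^{\i\alpha}F\|\le L(F)\||G|-|F|\|$ for all $G\in\F^p$.

\begin{theorem}\label{thm:lip}
For every $F\in\F^p\setminus\{0\}$ and $\gamma>0$,
$$
c\,(1+P(F))\le L(F)\le C(\gamma)\,(1+P(F))^{1+\gamma}\big(\log(2+\Lambda(F))\big)^{1/p}.
$$
\end{theorem}
\begin{proof}
The upper bound is Theorem \ref{thm:main}(c). For the lower bound, $G=0$ shows that $L(F)\ge1$. Let $v$ be real, bounded and smooth with $\|F\nabla v\|<\infty$. Take $H$ from Lemma \ref{lem:dbar} and put $G:=F+\i tH$ with $t>0$. Since $|1+\i tv|=1+O(t^2)$, we have $\||G|-|F|\|\le Ct\|F\nabla v\|+O(t^2)$. On the other hand,
$$
\min_\alpha\|G-e^{\i\alpha}F\|\ge t\inf_c\|H-cF\|\ge t\inf_c\|(v-c)F\|-Ct\|F\nabla v\| .
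$$
Dividing by $t$ and letting $t\to0$ gives $P(F)\le C(1+L(F))$.
\end{proof}

The next theorem, proved in Section \ref{sec:sharp}, shows that the last factor cannot be omitted in (a) or in (c).

\begin{theorem}\label{thm:sharp}
Let $n=1$. There are entire functions $F,G_1,G_2,\dots$ such that the following holds for every $1\le p<\infty$. We have $F,G_k\in\F^p$, $P(F)<\infty$ and $\|G_k-F\|\to0$. The numbers $\varepsilon_k:=\||G_k|-|F|\|$ are positive, and
$$
\min_\alpha\|G_k-e^{\i\alpha}F\|\ge c\,\varepsilon_k\big(\log\log(e^e+1/\varepsilon_k)\big)^{1/p}.
$$
Moreover, $(|F|\omega)^p$ has positive Cheeger constant for every integer $p\ge1$.
\end{theorem}

\subsection{Example I: Atolls}
In the setting of \eqref{eq:ADGY} a short direct argument is available, and there is no logarithmic loss. Let $D\subset\C$ be a bounded domain and let $D_0^1,\dots,D_0^l$ be subdomains with disjoint closures in $D$, the lagoons. Suppose that $D_+:=D\setminus\bigcup_i\overline{D_0^i}$ is a Lipschitz domain. Fix open sets $U_i$ with $\overline{D_0^i}\subset U_i\Subset D$ and $\partial U_i\subset D_+$, and compact neighborhoods $K_i\subset D_+$ of $\partial U_i$.

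\begin{theorem}
Let $\eta$ be continuous and zero-free on $D$, let $\eta F_1$ and $\eta F_2$ be holomorphic on $D$, and let $0<\delta\le|F_1|\le\Delta$ on $D_+$. Then
$$
\min_\alpha\|F_1-e^{\i\alpha}F_2\|_{L^p(D)}\le C\Big(1+\sum_{i=1}^l\frac{\sup_{K_i}|\eta|}{\inf_{D_0^i}|\eta|}\Big)\frac\Delta\delta\,\big\||F_1|-|F_2|\big\|_{L^p(D_+)},
$$
where $C$ depends only on $p$ and on the sets fixed above.
\end{theorem}
\begin{proof}
For $w$ holomorphic on the unit disc we claim that $|w'(0)|\le C\kappa$, where $\kappa:=\||w|-1\|_{L^p(B_1)}$. Cauchy's estimates give $|w'|\le C(1+\kappa)$ on $B_{3/4}$, which settles the case $\kappa\ge c$. For small $\kappa$ they imply $||w|-1|\le1/2$ on $B_{1/2}$. There $\log|w|$ is harmonic with $L^p$-norm at most $2\kappa$, and the claim follows from $|w'|=|w|\,|\nabla\log|w||$.

Let $w:=F_2/F_1$ and $\rho(z):=\dist(z,\partial D_+)$. Applying the claim on the discs $B_{\rho(z)/2}(z)$ and integrating, we get $\|\rho w'\|_{L^p(D_+)}\le C\||w|-1\|_{L^p(D_+)}$. On a bounded Lipschitz domain one has $\inf_c\|w-c\|_{L^p}\le C\|\rho\nabla w\|_{L^p}$ for $1\le p<\infty$, see \cite{BS}. With \eqref{eq:unimod} we find $\alpha$ such that $\|1-e^{\i\alpha}w\|_{L^p(D_+)}\le C\||w|-1\|_{L^p(D_+)}$. (This is a holomorphic instance of geometric rigidity \cite{FJM}.) Multiplying by $|F_1|$ gives the estimate on $D_+$. For $H:=F_1-e^{\i\alpha}F_2$, the maximum principle and the mean value inequality give $\sup_{U_i}|\eta H|\le C\|\eta H\|_{L^p(K_i)}$. This controls the lagoons.
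\end{proof}

\subsection{Example II: Finite Gabor Expansions}
Finite linear combinations of time-frequency shifted Hermite functions correspond to exponential polynomials $F(z)=\sum_kp_k(z)e^{\zeta_k\cdot z}$, with polynomials $p_k$ and $\zeta_k\in\C^n$.

\begin{theorem}\label{thm:exp}
For all $n\ge1$ and $1\le p<\infty$, every nonzero exponential polynomial satisfies $L(F)<\infty$, and hence $P(F)<\infty$.
\end{theorem}

The proof is at the end of the next section.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We begin with a local statement. For a polynomial $q$ put $[q]:=\sup_{B_1}|q-q(0)|$.

\begin{proposition}\label{prop:local}
Let $F,H$ be entire with $\sup_{B_1}|H|=1$ and $\sup_{B_{10}}|H|\le M$. Put $u:=|F+H|-|F|$ and let $N\ge e$. Then
$$
\inf_{c\in\C}\sup_{B_1}|H-cF|\le C(M)\,\kappa
$$
in each of the following cases:
\begin{enumerate}
\item[(a)] $\kappa=(\log N)^{1/p}\|u\|_{L^p(B_{10})}$, and $\sup_{B_{10}}|F|\le e^N\lambda$ with $\lambda:=\max\{1,\sup_{B_1}|F|\}$;
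\item[(b)] $\kappa=\|u\|_{W^{1,p}(B_{10})}$;
\item[(c)] $\kappa$ is as in (a), and $\|\log|F|-q\|_{L^1(B_{11})}\le N$ for a harmonic polynomial $q$ of degree at most $2$.
\end{enumerate}
Moreover, there is $A=A(M)$ such that in case (c), $[q]>AN$ implies $\|u\|_{L^p(B_{10})}\ge c(M)$.
\end{proposition}
\begin{proof}
Constants may depend on $M$. Fix $z_*\in\overline{B_1}$ with $|H(z_*)|=1$. There is $\eta=\eta(M)\in(0,1/2]$ with the following property. For each unit vector $\xi$, the function $\zeta\mapsto|H(z_*+\zeta\xi)|$ is at least $\eta$ on some circle $|\zeta|=\rho\in[2,3]$ and on some segment from $0$ to this circle. This follows from Montel's theorem: a limit of such functions does not vanish at $0$, so its finitely many zeros in $|\zeta|\le3$ can be avoided. Choose $\tau=\tau(M)\in(0,1)$ so that $|H-H(z)|\le\eta/2$ on $B_\tau(z)$ for all $z\in\overline{B_4}$. Put $Q:=1+2F/H$ and $Q_*:=Q(z_*)$.

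\emph{Cases (a) and (b).} In case (b) put $\lambda:=1$. We may assume that $\kappa$ is small, since otherwise $c=0$ works. Let $z\in\overline{B_4}$ with $|H(z)|\ge\eta$. Apply Lemma \ref{lem:key} to $Q(z+\tau\,\cdot)/\lambda$, which in case (a) is bounded by $Ce^N$. By \eqref{eq:sigma} we obtain
\begin{equation}\label{eq:grad}
|\partial Q(z)|\le C\kappa(\lambda+|Q(z)|).
\end{equation}
Gronwall's inequality along the segment and the circle gives $|Q-Q_*|\le C\kappa(\lambda+|Q_*|)$ on the circle. We multiply by $H$ and use the maximum principle on the disc. Since $\xi$ is arbitrary,
\begin{equation}\label{eq:fill}
|2F-(Q_*-1)H|\le C\kappa(\lambda+|Q_*|)\quad\mbox{on }B_2(z_*)\supset B_1 .
\end{equation}
For small $\kappa$ this implies $\lambda\le C(1+|Q_*|)$. If $|Q_*-1|\le1/4$, then \eqref{eq:grad} gives $|Q-1|\le1/2$ on $B_\tau(z_*)$. Then $\sigma(Q)\ge1/2$ on this ball, which is impossible for small $\kappa$. Hence $1+|Q_*|\le9|Q_*-1|$, and it remains to divide \eqref{eq:fill} by $|Q_*-1|$.

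\emph{Case (c).} Write $m(E):=\log\sup_E|F|$. The mean value inequality for the subharmonic function $\log|F|-q$ gives the upper bound, and averaging over balls of radius $s/4$ gives the lower bound, in
$$
\sup_{B_{3s/4}(z)}q-C(s)N\le m(B_s(z))\le\sup_{B_s(z)}q+CN,\qquad B_s(z)\subset B_{10}.
$$
If $[q]\le AN$, then $m(B_{10})-m(B_1)\le C(A)N$, and case (a) applies.

Let $[q]>AN$ and write $B^s:=B_{s\tau}(z_*)$. The strong maximum principle and compactness in the space of polynomials give $\sup_{B^{3/8}}q-\sup_{B^{1/4}}q\ge c[q]$. For large $A$ it follows that
$$
m(B^{1/2})-m(B^{1/4})\ge c[q]/2,\qquad m(B^1)-m(B^{1/4})\le C[q].
$$
Recall that $3/4\le|H|\le5/4$ on $B^1$. If $|F|\le1/8$ on $B^{1/4}$, then $u\ge1/2$ there. Otherwise, for large $A$, Lemma \ref{lem:ball} applies to $Q(z_*+\tau\,\cdot)$ with $\lambda=11\sup_{B^{1/4}}|F|$, $L=c[q]/4$ and $K=K(M)$. In both cases $\|u\|_{L^p(B_{10})}\ge c(M)$, so that the multiple $0\cdot F$ works.
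\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We multiply $G$ by the optimal phase and put $H:=G-F$ and $\mathsf D:=\|H\|_\Omega$. Fix an integer $m\ge1+2/\gamma$. The radius $0<r\le1/11$ will be chosen at the end.

\textbf{Step 1.} We reduce the problem to small balls. Take a smooth partition of unity $(\psi_j)$ subordinate to the balls $B_r(z_j)$, $z_j\in r(2n)^{-1/2}\mathbb Z^{2n}$, with $|\nabla\psi_j|\le C/r$. We keep only those $j$ for which the ball meets $\Omega$. Then $B_2(z_j)\subset\Omega^*$. The balls $B_{10r}(z_j)$ overlap at most $C$ times, and the balls $B_2(z_j)$ at most $Cr^{-2n}$ times.

Let $c_j$ attain $d_j:=\min_c\|H-cF\|_{B_r(z_j)}$, and put $v:=\sum_jc_j\psi_j$. On $\Omega$ we have
$$
vF-H=\sum_j\psi_j(c_jF-H),\qquad F\nabla v=\sum_j(c_jF-H)\nabla\psi_j .
$$
Thus \eqref{eq:P} and \eqref{eq:unimod} give
\begin{equation}\label{eq:glue}
\mathsf D\le\varepsilon+C(1+P/r)\Big(\sum_jd_j^p\Big)^{1/p}.
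\end{equation}
We rescale by setting $F_j(z):=W_{z_j}F(rz)$, $H_j(z):=W_{z_j}H(rz)$ and $h_j:=\sup_{B_1}|H_j|$. Then
$$
u_j:=|F_j+H_j|-|F_j|=\frac{u(z_j+r\,\cdot)}{\omega(r\,\cdot)},\qquad
d_j\le r^{2n/p}C\inf_c\sup_{B_1}|H_j-cF_j|\le Cr^{2n/p}h_j .
$$

\textbf{Step 2.} Call $j$ \emph{bad} if $\sup_{B_{10}}|H_j|>10^mh_j$, and \emph{good} otherwise. The function $t\mapsto\log\sup_{B_{e^t}}|H_j|$ is convex. For bad $j$ this and \eqref{eq:mean} give $h_j\le r^m\sup_{B_{1/r}}|H_j|\le Cr^m\|H\|_{B_2(z_j)}$. Therefore
\begin{equation}\label{eq:bad}
\Big(r^{2n}\sum_{j\ \rm bad}h_j^p\Big)^{1/p}\le Cr^m\|H\|_{\Omega^*}\le Cr^m\big(\mathsf D+2\|F\|_{\Omega^*\setminus\Omega}+\varepsilon\big).
\end{equation}

\textbf{Step 3.} For good $j$ we apply Proposition \ref{prop:local} to $F_j/h_j$ and $H_j/h_j$, with $M=10^m$. Put $\Sigma:=(\sum_{j\ \rm good}d_j^p)^{1/p}$.

For (a) let $e^N:=e^e+\|F\|_{\Omega^*}/\varepsilon$. If $\sup_{B_{10}}|F_j|\le e^Nh_j$, then $d_j\le C(\log N)^{1/p}\|u\|_{L^p(B_{10r}(z_j))}$. Otherwise \eqref{eq:mean} gives $d_j\le Cr^{2n/p}e^{-N}\|F\|_{B_2(z_j)}$. Summing, we get
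$$
\Sigma\le C(\log N)^{1/p}\varepsilon+Ce^{-N}\|F\|_{\Omega^*}\le C(\log N)^{1/p}\varepsilon .
$$
For (b) we get directly $\Sigma\le C(\varepsilon+r\|\nabla u\|_{L^p(\Omega^*)})$.

For (c) note that $\log|F_j|$ and $\log|F(z_j+r\,\cdot)|$ differ by an affine function. By Lemma \ref{lem:zeros} we may take $N=e+C\Lambda(F)r^{-2n}$. Hence $\Sigma\le C\big(\log(2+\Lambda(F))\log(1/r)\big)^{1/p}\varepsilon$.

\textbf{Step 4.} Choose $r:=c(1+P)^{-1/(m-1)}$ with $c$ small. Then the bad indices contribute at most $\frac14(\mathsf D+2\|F\|_{\Omega^*\setminus\Omega}+\varepsilon)$ to \eqref{eq:glue}. Absorbing $\mathsf D/4$, we arrive at
$$
\mathsf D\le C\varepsilon+C(1+P/r)\Sigma+\|F\|_{\Omega^*\setminus\Omega}.
$$
Since $(1+P/r)\log(1/r)\le C(1+P)^{1+\gamma}$ and $(1+P/r)r\le1+P$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Constants may depend on $F$. Let $H:=G-F$, with the phase of $G$ arbitrary for now, and $\varepsilon:=\||G|-|F|\|$. We use the notation above with $\Omega=\C^n$ and $m=1$. We have $\|H\|^p\le Cr^{2n}\sum_jh_j^p$. By the first inequality in \eqref{eq:bad} we can fix $r$ so small that the bad indices may be dropped from this sum, at the cost of a factor $2$.

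The translates of $F$ lie in a finite-dimensional space of entire functions. On its unit sphere the logarithm of the modulus is bounded in $L^1(B_1)$. So there is $N$, independent of $j$, such that $\log|F_j|$ is within distance $N$ in $L^1(B_{11})$ of an affine function $q$ with $[q]=\pi r|z_j|$. For good $j$ with $|z_j|$ large, the last assertion of Proposition \ref{prop:local} gives $h_j\le C\|u_j\|_{L^p(B_{10})}$. Estimating the finitely many remaining $h_j$ by \eqref{eq:mean}, we find $R=R(F)$ with
$$
\|H\|\le C\varepsilon+C\|H\|_{B_R}.
$$
Now choose the phase of $G$ so that $\|H\|_{B_R}$ is minimal. If $\sup_{B_{10R}}|H|>M\sup_{B_R}|H|$, then $\|H\|_{B_R}\le CM^{-1}\|H\|$, which can be absorbed for a large fixed $M$. Otherwise Proposition \ref{prop:local}(a), rescaled to $B_R$, and \eqref{eq:unimod} give $\|H\|_{B_R}\le C\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}
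In this section $n=1$ and $a:=|F|\omega$. We write $\mathcal C\mu(z):=\frac1\pi\int\frac{d\mu(\zeta)}{z-\zeta}$, so that $g=\mathcal C(\bar\partial g)$ for compactly supported $g$.

\subsection{A Criterion for Connectivity}
We show that a spectrogram without remote peaks satisfies a Poincar\'e inequality, however irregular its zeros may be.

\begin{lemma}\label{lem:hardy}
There is an absolute constant $C_0$ with the following property. Let $R\ge4$ and $M>0$. If $F$ is entire and $\sup_{B_{R-2}}a\ge C_0M\sup_{B_1}a$, then for all smooth real $v$
$$
\int_{B_1}|v|a\le C(R,M)\int_{B_R}|\nabla v|a+\frac1M\int_{B_R}|v|a .
$$
\end{lemma}
\begin{proof}
By the coarea formula and Sard's theorem, it suffices to prove the corresponding inequality for sets $S=\{\pm v>t\}$ with smooth boundary. If it fails, there are functions $F_j$ satisfying the hypothesis and smooth open sets $S_j$ such that
$$
\int_{S_j\cap B_1}a_j=1,\qquad\int_{S_j\cap B_R}a_j\le M,\qquad\int_{\partial S_j\cap B_R}a_j\to0 .
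$$
Put $s_j:=F_j\chi_{S_j}$. The measures $\bar\partial s_j$ tend to $0$ in total variation on $B_R$. Subtracting their Cauchy transforms and using Montel's theorem, we may assume that $s_j\to H$ in $L^1_{\rm loc}(B_R)$, with $H\ne0$ holomorphic and $\int_{B_R}|H|\omega\le M$. Choose $\rho\in(R-2,R-1)$ and $\tau\in(0,1/3)$ such that $H$ has no zero with $||z|-\rho|\le3\tau$.

We claim that for large $j$, every component of $\C\setminus S_j$ that meets $B_\rho$ lies in $\overline{B_{\rho+\tau}}$. Otherwise, along a subsequence, the interior of $\C\setminus S_j$ contains an arc $K_j\subset\overline{B_\tau(\zeta_j)}$ of diameter at least $\tau$, where $|\zeta_j|=\rho$. Let $\phi_j$ map the complement of $K_j$ in the Riemann sphere conformally onto the unit disc, with $\phi_j(z)=b_j/z+O(z^{-2})$ at infinity. By Koebe's theorem $|b_j|\ge\tau/4$. Let $\psi_j$ be the translate of a fixed cutoff which equals $1$ on $B_{2\tau}(\zeta_j)$ and is supported in $B_{3\tau}(\zeta_j)$. As $s_j$ vanishes near $K_j$, integrating $\bar\partial(\psi_j\phi_js_j/H)$ gives
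$$
\int\phi_j\frac{s_j}H\,\bar\partial\psi_j=-\int\frac{\psi_j\phi_j}H\,d(\bar\partial s_j)\to0 .
$$
But the left side equals $\int\phi_j\bar\partial\psi_j+o(1)=-\pi b_j+o(1)$. This proves the claim.

Let $\tilde S_j$ be the union of $S_j$ and the finitely many components just considered, and put $\tilde s_j:=F_j\chi_{\tilde S_j}$. Then $\tilde S_j\supset B_\rho$ and $\partial\tilde S_j\subset\partial S_j\setminus B_\rho$, and $\tilde s_j=s_j$ outside $\overline{B_{\rho+\tau}}$. Let $\psi$ be a cutoff equal to $1$ on $B_{\rho+2\tau}$ and supported in $B_{\rho+3\tau}$. Then, uniformly on $B_{R-2}$,
$$
F_j=\mathcal C(s_j\bar\partial\psi)+\mathcal C(\psi\,\bar\partial\tilde s_j)\to\mathcal C(H\bar\partial\psi)=H .
$$
By \eqref{eq:mean}, $\limsup_j\sup_{B_{R-2}}a_j\le C_1M$ with an absolute constant $C_1$. Since $\sup_{B_1}a_j\ge1/\pi$, this contradicts the hypothesis if $C_0>\pi C_1$.
\end{proof}

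\begin{proposition}\label{prop:crit}
Let $F\ne0$ be entire with $a$ bounded. Suppose that for some $R_0\ge1$
\begin{equation}\label{eq:nopeak}
\sup_{B_{R_0}(z)}a\ge2a(z)\quad\mbox{whenever }|z|\ge R_0 .
\end{equation}
Then $F\in\F^p$ and $P(F)<\infty$ for every $1\le p<\infty$. Moreover, $a^p$ has positive Cheeger constant for every integer $p\ge1$.
\end{proposition}
\begin{proof}
Iterating \eqref{eq:nopeak} shows that $a$ decays exponentially, and that $\sup_{B_{kR_0+1}(z)}a\ge2^k\sup_{B_1(z)}a$ for $|z|\ge(k+1)R_0+1$. Let $v$ be real, bounded and smooth. For a cutoff $\psi$ we have
\begin{equation}\label{eq:CP}
\psi vF=\mathcal C(vF\bar\partial\psi)+\mathcal C(\psi F\bar\partial v).
\end{equation}
After a shift, this and Young's inequality give $\|vF\|_{B_{1/2}(z)}\le C\int_{B_1(z)}|v|a+C\|F\nabla v\|_{B_1(z)}$. For $|z|\ge(k+1)R_0+1$ we insert Lemma \ref{lem:hardy}, with $R=kR_0+3$ and $M=2^k/C_0$, and use H\"older's inequality:
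$$
\|vF\|_{B_{1/2}(z)}\le C(k,R_0)\|F\nabla v\|_{B_R(z)}+CR^22^{-k}\|vF\|_{B_R(z)}.
$$
Take the $L^p$-norm in $z$ and fix $k$ so that $R^42^{-k}$ is small. We obtain $\|vF\|\le C\|F\nabla v\|+C\|vF\|_B$ for a large disc $B$, where $B$ and $C$ depend on $F$ but not on $v$.

Choose a closed annulus $A$ around $B$ on which $F$ has no zeros, and subtract from $v$ its mean over $A$. The classical Poincar\'e inequality gives $\|vF\|_A\le C\|F\nabla v\|$. Then \eqref{eq:CP}, with $\nabla\psi$ supported in $A$, gives $\|vF\|_B\le C\|F\nabla v\|$. Hence $P(F)<\infty$.

For the last assertion, apply the case of exponent $1$ to the entire function $F(z/\sqrt p)^p$, whose weighted modulus is $a(z/\sqrt p)^p$.
\end{proof}

\subsection{A Thin Channel}
For a large parameter $\ell$ and $\zeta=s+\i t$ put
$$
\phi(\zeta):=\zeta e^{\ell(1-1/\zeta)},\qquad\mathcal H:=\{s>0,\ |t|\le\pi s^2/\ell\}.
$$

\begin{lemma}\label{lem:channel}
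For all large $\ell$ there is an entire function $E$ with the following properties, where $C$ does not depend on $\ell$.
\begin{enumerate}
\item[(i)] $|E(\zeta)|\le\exp(e^\ell\max\{s,0\})$ for all $\zeta$.
\item[(ii)] $|E(\zeta)|\le C\ell^{-2}$ if $s\le\ell/2$ and $\zeta\notin\mathcal H$.
\item[(iii)] $|E(\zeta)|\le\exp(2\phi(\max\{s,1\}))$ if $s\le\ell^{1/3}$.
\item[(iv)] $|E(s)-\ell^{-3}e^{\phi(s)}|\le C\ell^{-2}$ for real $s\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\zeta=re^{\i\theta}$ with $|\theta|<\pi$ we have $\phi=|\phi|e^{\i\vartheta}$, where
$$
|\phi|=re^{\ell(1-\cos\theta/r)},\qquad\vartheta=\theta+\ell\sin\theta/r,\qquad|\vartheta|=|\theta|+\ell|t|/r^2 .
$$
Let $\chi:=\chi_1(r)\chi_2(\vartheta)$ with fixed smooth cutoffs taking values in $[0,1]$. Here $\chi_1$ vanishes for $r\le1/2$ and equals $1$ for $r\ge1$, while $\chi_2$ equals $1$ for $|\vartheta|\le2\pi/3$ and vanishes for $|\vartheta|\ge3\pi/4$. Then $\chi$ extends by zero to a smooth function on $\C$, and $|\nabla\chi|\le C\ell$.

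Consider the support of $\nabla\chi$. Where $r\le1$ we have $|\theta|\le C/\ell$ and so $|\phi|\le2$. Where $r>1$ we have $\re\phi\le-|\phi|/2\le-r/2$. Hence $|e^\phi\bar\partial\chi|\le C\ell e^{-r/2}$. The function $E:=\ell^{-3}\big(\chi e^\phi-\mathcal C(e^\phi\bar\partial\chi)\big)$ is therefore entire, and $|E-\ell^{-3}\chi e^\phi|\le C\ell^{-2}$. This gives (iv).

Suppose that $\chi\ne0$ and $\re\phi>0$. Then $|\theta|\le|\vartheta|<\pi/2$, so $s>0$ and $\re\phi\le re^\ell\cos\theta=e^\ell s$. This gives (i). Moreover $\ell|t|/r^2<\pi/2-|\theta|\le s/|t|$. If $s\le\ell/2$, it follows that $t^2<r^2/2$, so that $r^2<2s^2$ and $\ell|t|<\pi r^2/2<\pi s^2$. Thus $\zeta\in\mathcal H$, which gives (ii).

Finally, for $\zeta\in\mathcal H$ with $s\le\ell^{1/3}$ we have $\ell s/r^2\ge\ell/s-\pi^2s/\ell$ and $r\le3s/2$. Hence $|\phi(\zeta)|\le2\phi(s)$. As $\phi$ increases on $(0,\infty)$, this and (ii) give (iii).
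\end{proof}

\subsection{The Construction}
\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $x_0:=0$, let $x_1$ be a sufficiently large absolute constant, and let $x_{k+1}:=x_k^2$ for $k\ge1$. For $k\ge1$ put
$$
\ell_k:=\tfrac12\log x_k,\qquad R_k:=\ell_k^{1/3},\qquad w_k:=x_k-R_k,
$$
and let $E_k,\phi_k,\mathcal H_k$ be as above with $\ell=\ell_k$. Put $E_0:=0$ and $w_0:=-\infty$. Define
$$
T_0:=1,\qquad T_k(z):=T_{k-1}(z)e^{\pi(x_k-x_{k-1})(z-w_k)},\qquad F(z):=\sum_{k\ge0}T_k(z)\big(1+E_k(x_k-z)\big),
$$
and $G_k:=F-2T_k$.

\textbf{Step 1.} We determine the size of $F$ at $z=x+\i y$. Let $m(x):=\max_kT_k(x)$, which equals $T_k(x)$ on $[w_k,w_{k+1}]$. By (i), for $k\ge1$ and $x\le w_k-1$ the $k$-th term of $F$ is at most
$$
2T_{k-1}(x)\exp\big(-3x_k(w_k-x)+\sqrt{x_k}(R_k+w_k-x)\big)\le e^{-x_k}m(x).
$$
So $F$ is entire. For $x\ge w_k-3$ each term of index $i<k$ is at most $2T_{k-1}(x)$, and for $x\ge w_k+1$ this is at most $2e^{-3x_k}T_k(x)$. Hence
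\begin{align}
|F(z)/T_k(z)-1-E_k(x_k-z)|&\le e^{-\max\{x_k,x_1\}/2}&&\mbox{for }w_k+1\le x\le w_{k+1}-1,\ k\ge0,\label{eq:strip}\\
|F(z)|&\le e^{x_k}m(x)&&\mbox{for }w_k-3\le x\le w_{k+1}-3,\ k\ge1.\label{eq:wall}
\end{align}
Put $b(x):=m(x)e^{-\pi x^2/2}$ and $\beta_k:=b(x_k)$. Then
$$
a(z)=\frac{|F(z)|}{m(x)}\,b(x)e^{-\pi y^2/2},\qquad|T_k(z)|\omega(z)=\beta_ke^{-\pi|z-x_k|^2/2},
$$
and $(\log b)'=\pi(x_k-x)$ on $(w_k,w_{k+1})$. In particular $\log(\beta_{k-1}/\beta_k)=\frac\pi2\big((w_k-x_{k-1})^2-R_k^2\big)$, so that
\begin{equation}\label{eq:beta}
x_k^2\le\log(1/\beta_k)\le2x_k^2 .
\end{equation}
On the range of \eqref{eq:wall} we have $b\le e^{3\pi x_k}\beta_k$. Together with \eqref{eq:strip} for $k=0$, this shows that $a$ is bounded.

\textbf{Step 2.} We verify \eqref{eq:nopeak} with $R_0=8$. Given $|z|\ge8$, we find $z'$ with $|z'-z|\le7$ and $a(z')\ge2a(z)$.

Suppose first that $|x-w_k|\le3$ for some $k\ge1$, and take $z':=w_k-4+\i y$. By \eqref{eq:strip} and (ii) we have $|F|\ge m/2$ at $z'$. The formula for $(\log b)'$ gives $b(w_k-4)\ge e^{3x_k}b(w_k-3)\ge e^{3x_k}b(x)$. By \eqref{eq:wall}, $a(z')\ge\frac12e^{2x_k}a(z)$.

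Otherwise $w_k+3<x<w_{k+1}-3$ for some $k\ge0$. Put $s:=x_k-x$. If $|y|\ge2$, move $z$ by one unit towards the real axis. If $|y|<2$ and either $s\le-2$ or $k=0$, move it horizontally by one unit towards $x_k$. For $k\ge1$, the part of $\mathcal H_k$ with $s\le R_k$ lies in $\{s>0,\ |t|<1\}$. So (ii) and \eqref{eq:strip} give $1/2\le|F|/m\le3/2$ at both points, while $b(x)e^{-\pi y^2/2}$ gains a factor of at least $e^{3\pi/2}>6$.

There remains the case $k\ge1$, $|y|<2$ and $-2<s<R_k-3$. Put $s_1:=\max\{s,1\}$ and $z':=x_k-s_1-1$. Since $s_1+1\le R_k-1$, the estimate \eqref{eq:strip} applies at $z'$, and
$$
\phi_k(s_1+1)\ge e^{\ell_k/R_k^2}\phi_k(s_1)\ge4\phi_k(s_1),\qquad\phi_k(s_1+1)\ge\phi_k(2)\ge e^{\ell_k/2}.
$$
By (iii) and (iv),
$$
\frac{a(z')}{a(z)}\ge\frac{\frac12\ell_k^{-3}e^{\phi_k(s_1+1)}}{3e^{2\phi_k(s_1)}}\,e^{-\pi R_k^2/2}\ge\tfrac16\ell_k^{-3}\exp\big(\tfrac12e^{\ell_k/2}-\tfrac\pi2\ell_k^{2/3}\big)\ge2 .
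$$
Proposition \ref{prop:crit} now yields $F\in\F^p$, $P(F)<\infty$ and the claim about Cheeger constants.

\textbf{Step 3.} We compare $F$ and $G_k$. Clearly $\|G_k-F\|=C\beta_k\to0$, and $||G_k|-|F||\le2|T_k|$ everywhere. If $|z-x_k|\le R_k-1$ and $x_k-z\notin\mathcal H_k$, then $F=T_k(1+O(\ell_k^{-2}))$, and so $||G_k|-|F||\le C\ell_k^{-2}|T_k|$. Since
$$
\int_{\mathcal H_k}\omega^p\le\frac C{\ell_k},\qquad\int_{|\zeta|>R_k-1}\omega^p\le Ce^{-c\ell_k^{2/3}},
$$
we obtain $\varepsilon_k\le C\beta_k\ell_k^{-1/p}$.

Next consider $G_k-e^{\i\alpha}F=(1-e^{\i\alpha})F-2T_k$. If $|1-e^{\i\alpha}|\ge1/2$, its modulus at $0$ is at least $1/8$. Otherwise its modulus at $x_k+\i$ is at least $|T_k(x_k+\i)|$, because $|F|\le2|T_k|$ there. By \eqref{eq:mean},
$$
\min_\alpha\|G_k-e^{\i\alpha}F\|\ge c\beta_k .
$$
In particular $\varepsilon_k>0$. The function $t\mapsto t(\log\log(e^e+1/t))^{1/p}$ is increasing. By \eqref{eq:beta} and $\ell_k=\frac12\log x_k$, its value at $C\beta_k\ell_k^{-1/p}$ is at most $C'\beta_k$. This completes the proof.
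\end{proof}

\end{document}
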